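\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Depth dependent order parameter of spin glass films: An inverse square law and a bound on incomplete freezing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the Edwards-Anderson order parameter of Ising and Heisenberg spin glass films as a function of the depth $z$, in mean field theory with full replica symmetry breaking. To first order in the weakening of the surface couplings, it approaches its bulk value as $z^{-2}$, so that there is no finite healing length. The amplitude is obtained exactly, in terms of bulk quantities, at all temperatures below the freezing temperature. For a surface of any strength we prove that a weighted mean of the order parameter over any slab is at least $1-T/T_\Lambda$, where $T_\Lambda$ is the freezing temperature of the isolated slab. Within this theory no change of the coupling strengths can give both the strong suppression of the order parameter and the nearly unchanged freezing temperature inferred from muon experiments on 10~nm films.
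\end{abstract}

\maketitle

The frozen state of a spin glass is characterized by the mean square static moment, the Edwards-Anderson order parameter $Q$ \cite{EA}. In mean field theory this state breaks replica symmetry continuously \cite{Parisi} and is only marginally stable at all temperatures below the freezing temperature $T_f$ \cite{AT}. It is therefore not obvious that a local disturbance heals over a finite distance, as it does in an ordinary mean field phase.

A free surface is the simplest such disturbance. With low-energy muons, Morenzoni {\it et al.} \cite{Morenzoni} found that the static field width $a_s=a_0\sqrt Q$ of {\it Au}Fe is strongly reduced within about 10~nm of the vacuum interface, although it sets in at the same temperature at all depths. {\it Cu}Mn behaves similarly. They noted that no theory of this profile was available. Later experiments \cite{Fritzsche,Zhai} and simulations \cite{Fernandez} have dealt mainly with the film as a whole.

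The closest theoretical results are the propagators of the homogeneous Ising spin glass just below $T_f$ \cite{DKT}. They contain power laws, and their singularities in the replica variable are rounded over a width proportional to the wave number \cite{Ferrero}. Interfaces with imposed overlaps have also been treated near $T_f$ \cite{FPV}. For systems made of several species of spins the free energy is known \cite{Panchenko}, and so are conditions for the instability of the replica symmetric state \cite{BSS}. To our knowledge the depth profile of $Q$ in the broken phase has not been calculated.

In this letter we obtain this profile for a layered mean field spin glass. We first prove a bound on incomplete freezing, Eq.~(\ref{bound}), which holds for a surface of any strength. We then derive our main result, the inverse square law of Eq.~(\ref{main}), to first order in the surface perturbation and throughout the frozen phase. A formal matching argument extends the law to a completely free surface, where it acquires a logarithmic correction. Finally we compare with the muon data.

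The film consists of layers $z=1,\dots,L$, each with $N\to\infty$ classical spins of $m$ components and length $|{\bf S}|^2=m$. The energy is $-\sum_{i<j}J_{ij}{\bf S}_i\cdot{\bf S}_j$. The couplings are independent Gaussian variables of zero mean, with variance $\Delta_{zz'}/N$ between layers $z$ and $z'$. The symmetric matrix $\Delta$ is positive definite, has non-negative entries and connects all layers. For the moment it is otherwise arbitrary.

The state is described by non-decreasing functions $q_z(x)$, $0\le x\le1$, with $Q_z=q_z(1)$. Let $\beta=1/T$ and $t_z(x)=\beta^2\sum_{z'}\Delta_{zz'}q_{z'}(x)$. Let $\mu_z(t)$ be the length of the set of $x$ on which $t_z(x)\le t$. The equilibrium state minimizes
\begin{equation}
{\cal P}=\sum_z\Big[\frac{\Phi_z(0,0)}{m}+\frac14\int_0^1q_zt_z\,dx\Big].
\end{equation}
Here $\Phi_z(t,h)$ solves $\partial_t\Phi=-\frac12(\nabla^2\Phi+\mu_z|\nabla\Phi|^2)$ and equals $\ln\int d{\bf S}\,e^{h\cdot{\bf S}}-mt/2$ for $t\ge t_z(1)$. For $m=1$ it is a theorem that $\min{\cal P}$ is the limit of $N^{-1}\ln Z$, up to a known additive term \cite{Panchenko}. For $m>1$ it is the usual isotropic replica solution, which we adopt.

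We use the representation of the local field as a diffusion \cite{Sommers,AC}, $dh=\mu u\,dt+dW$ with $h=0$ at $t=0$. The moment $u=\nabla\Phi$ and the susceptibility matrix $v=\nabla\nabla\Phi$ are evaluated along the path. Both are bounded, $v$ is positive, and It\^o's formula gives
\begin{equation}
du=v\,dW,\qquad dv=-\mu v^2dt+\nabla v\cdot dW. \label{ito}
\end{equation}
Writing $\langle\cdot\rangle$ for the path average, we define $\Gamma(t)=\langle|u|^2\rangle/m$ and $\omega(t)=\langle{\rm tr}\,v^3\rangle/m$. Then
\begin{equation}
\Gamma'=\frac{\langle{\rm tr}\,v^2\rangle}{m},\qquad
\Gamma''=\frac{\langle|\nabla v|^2\rangle}{m}-2\mu\omega. \label{gamma}
\end{equation}
A change of $\mu$ changes $\Phi$ by $\frac12\int_t^\infty\delta\mu(r)\langle|u_r|^2\,|\,h_t=h\rangle\,dr$. A shift $\delta t(x)$ produces the change $\delta\mu$ defined by
\begin{equation}
\int\chi(t)\,\delta\mu(t)\,dt=-\int_0^1\chi(t(x))\,\delta t(x)\,dx \label{push}
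\end{equation}
for all test functions $\chi$. Hence $\delta{\cal P}=\frac12\sum_z\int[q_z-\Gamma_z(t_z)]\delta t_z\,dx$. The function $\Gamma_z(t_z(x))$ is itself non-decreasing, so we may move $q$ towards it. Since $\Delta$ is positive definite, this lowers ${\cal P}$ unless
\begin{equation}
q_z(x)=\Gamma_z(t_z(x)), \label{eos}
\end{equation}
which is the equation of state (compare Ref.~\cite{CM}). If $Q_z>0$ in one layer, Eq.~(\ref{eos}) makes $Q_{z'}>0$ in every layer coupled to it. The onset of freezing is thus independent of depth, as observed.

We now bound the amount of incomplete freezing. Let $\Lambda$ be any set of layers. Let $T_\Lambda^2$ be the largest eigenvalue of $\Delta$ restricted to $\Lambda$, with normalized eigenvector $e_z$. Then $T_\Lambda$ is the temperature at which the paramagnetic state of $\Lambda$, cut out of the film, becomes unstable. With $A_z=\Gamma_z'(t_z(1))$ we claim that
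\begin{equation}
\sum_{z\in\Lambda}e_z^2A_z\le\frac{T^2}{T_\Lambda^2},\qquad
\sum_{z\in\Lambda}e_z^2Q_z\ge1-\frac{T}{T_\Lambda}. \label{bound}
\end{equation}

The proof starts from the stability argument of Ref.~\cite{AT}. Regard $A$ as a diagonal matrix. Let $\kappa$ be the largest eigenvalue of $\beta^2A\Delta$ and $\phi\ge0$ its eigenvector, and put $\phi^*=\beta^2\Delta\phi$, so that $A\phi^*=\kappa\phi$. Raise $q(x)$ by $\theta\phi$ on an interval of length $\delta$ ending at $x=1$. This preserves monotonicity. To first order in $\delta$, the change of ${\cal P}$ is
\begin{align*}
&\frac\delta2\int_0^\theta d\theta'\sum_z\phi_z^*\big[Q_z+\theta'\phi_z-\Gamma_z(t_z(1)+\theta'\phi_z^*)\big]\\
&\qquad=\frac{\delta\theta^2}{4}(1-\kappa)\,\phi^*\cdot\phi+O(\delta\theta^3),
\end{align*}
where we used Eq.~(\ref{eos}). At a minimum we must have $\kappa\le1$.

Now $\kappa$ is also the largest eigenvalue of $\beta^2A^{1/2}\Delta A^{1/2}$, and it can only decrease on restriction to $\Lambda$. On $\Lambda$ the matrix $\Delta-T_\Lambda^2ee^{\sf T}$ is positive semidefinite. Therefore $\kappa\ge\beta^2T_\Lambda^2\sum e_z^2A_z$, which is the first inequality. At $t=t_z(1)$, $u$ and $v$ are the mean and covariance of a single spin, so ${\rm tr}\,v=m-|u|^2$. The Cauchy-Schwarz inequality gives $A_z\ge(1-Q_z)^2$, and a second application gives the second inequality.

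For a homogeneous alloy $\Delta_{zz'}=\Delta(z-z')$. We set $\sum_j\Delta(j)=1$, so that the bulk $T_f$ is 1. We assume $\Delta(1)>0$, a positive Fourier transform $\hat\Delta(p)$, and $\Delta(j)=O(j^{-4})$. This covers short range couplings as well as the RKKY variance $r^{-6}$ summed over a plane. The range $a$ is defined by $a^2=\frac12\sum_jj^2\Delta(j)$.

For a slab of $n$ layers take the normalized trial vector $\phi_z\propto\sin[\pi z/(n+1)]$, extended by zero. Then $1-\phi\cdot\Delta\phi=\frac12\sum_j\Delta(j)\|\phi_{\cdot+j}-\phi\|^2\le a^2\|\phi_{\cdot+1}-\phi\|^2$, and so
\begin{equation}
T_\Lambda^2\ge1-\pi^2a^2/(n+1)^2. \label{slab}
\end{equation}
In the bulk $A=T^2$. Applied to the slab between depths $z$ and $2z$, Eqs.~(\ref{bound}) and (\ref{slab}) show that the weighted mean excess of $A_z$ is at most of order $a^2/z^2$, whatever is done to the surface. We now show that this slowest allowed decay actually occurs.

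Consider the half space $z\ge1$ with
\begin{equation}
\Delta_{zz'}=\Delta(z-z')+(1-\eta)\,\Delta(z+z'-1).
\end{equation}
At $\eta=0$ every row sums to 1 and all layers are in the bulk state. At $\eta=1$ the surface is free. Layer $z$ loses the fraction $\epsilon_z=\eta\sum_{j\ge z}\Delta(j)$ of its coupling variance, and we put $\ell=\sum_z\epsilon_z$. Any other perturbation with $\epsilon_z=O(z^{-3})$ can be treated in the same way.

For the bulk state we take the standard structure of the Parisi solution \cite{Parisi,Crisanti}. The function $t(x)$ rises from 0 to $t_1$ on $[0,x_1]$ and is constant beyond the breakpoint $x_1<1$. The density $\rho=d\mu/dt$ is smooth and positive up to $t_1$, and the solution depends smoothly on $T$. For $m=1$ and all $T<1$, Lopatto \cite{Lopatto} has proved that $\mu$ has a smooth density, supported on the whole interval, and a single jump at $t_1$. Strict positivity, smoothness in $T$ and the case $m>1$ are taken from the replica solution. Equation~(\ref{eos}) gives $\Gamma(t)=T^2t$ on $[0,t_1]$. A subscript 1 on $\rho$, $\omega$ or $v$ denotes the value as $t$ approaches $t_1$ from below.

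Our result is that the term of first order in $\eta$, obtained by linearizing Eq.~(\ref{eos}), behaves for $z\to\infty$ as
\begin{equation}
\begin{split}
Q-Q_z&=[C(T)+o(1)]\,\frac{\ell a}{z^2},\\
C(T)&=\frac{T^4\,(-dx_1/dT)}{\pi(1-x_1)\sqrt{2\omega_1\rho_1}}.
\end{split}\label{main}
\end{equation}
The order parameter is depleted wherever the breakpoint grows on cooling. The leading term vanishes only at a temperature where $x_1$ is stationary.

To derive this, write $\delta\Gamma(r)=\int K(r,r')\delta\mu(r')dr'$. The kernel is symmetric, being a second derivative of $\Phi(0,0)$. Let $(Ky)(x)=\int_0^1K(t(x),t(x'))y(x')dx'$. By Eq.~(\ref{push}) the linearized equations are
\[
\delta q_z=T^2\delta t_z-K\delta t_z,\qquad
\delta t_z=\beta^2(\Delta\delta q)_z-\epsilon_zt(x).
\]
We extend them evenly about $z=\frac12$ and take the Fourier transform, with $\hat\epsilon(p)=2\sum_{z\ge1}\epsilon_z\cos p(z-\frac12)$. This gives $\delta\hat t=-T^2(\hat\epsilon/\hat\Delta)\,y$, where
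\begin{equation}
(k^2+K)\,y=t,\qquad k^2=T^2(\hat\Delta^{-1}-1). \label{lin}
\end{equation}
If $y_1(k)$ is the value of $y$ on the plateau $x>x_1$, then
\begin{equation}
\delta\hat Q(p)=\frac{T^2\hat\epsilon}{\hat\Delta}\Big[t_1-\frac{T^2y_1(k)}{\hat\Delta}\Big]. \label{Qhat}
\end{equation}
Everything thus depends on $y_1$ at small $k$. We need two properties of $K$.

The first is its form near the diagonal. For $t\le r$ let $g_r(t)$ be the gradient of $\langle|u_r|^2\,|\,h_t\rangle$ with respect to $h_t$. A unit mass of $\delta\mu$ at $r\le r'$ shifts the field by $u_r$ at time $r$, and changes the drift by $\frac12\mu g_r$ at earlier times. Hence
\begin{equation}
mK(r,r')=\langle u_r\cdot g_{r'}(r)\rangle+\frac12\int_0^r\!\mu\,\langle g_r\cdot g_{r'}\rangle\,dt. \label{kernel}
\end{equation}
This is smooth for $0\le r\le r'\le t_1$ and vanishes at $r=0$.

We compare its two derivatives at $r'=r$, using $g_r(r)=2vu$ and $dg=-\mu vg\,dt+\nabla g\,dW$. The $r'$ derivative of the first term is $\langle u\cdot\nabla{\rm tr}\,v^2\rangle$. Its $r$ derivative is
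\[
\langle{\rm tr}(v\nabla g)-\mu u\cdot vg\rangle=\langle2\,{\rm tr}\,v^3+u\cdot\nabla{\rm tr}\,v^2-2\mu|vu|^2\rangle.
\]
The upper limit of the integral in Eq.~(\ref{kernel}) cancels the last term, and the integrand contributes equally to both derivatives. Thus $\partial_rK-\partial_{r'}K=2\omega$ on the diagonal, and
\begin{equation}
M\equiv\partial_r\partial_{r'}K=2\omega(r)\,\delta(r-r')+V(r,r'), \label{M}
\end{equation}
where $V$ is continuous, and smooth on either side of the diagonal.

The second property is that $M$ is bounded below by a positive constant on $L^2[0,t_1]$. This is a quantitative form of the convexity theorem of Auffinger and Chen, and we follow the stochastic method of Ref.~\cite{AC}. Take a smooth $\delta\mu$ on $[0,t_1]$ and put $F(r)=\int_r^{t_1}\delta\mu$. Such functions $F$ are dense in $L^2$, and $(F,MF)=\int\delta\Gamma\,\delta\mu$.

At fixed $W$ the variation $\alpha$ of $u$ is a martingale. The variation of the field at $t_1$ is $Y=X+B_{t_1}$, where
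\[
X=\int u\,\delta\mu\,dt=\int Fv\,dW,\qquad B_t=\int_0^t\mu\alpha\,dr.
\]
Moreover $\alpha_{t_1}=v_1Y$. It follows that $(F,MF)=\frac2m\langle X\cdot v_1Y\rangle$ and $\langle B_{t_1}\cdot v_1Y\rangle=\int\mu\langle|\alpha|^2\rangle dt$. Equation~(\ref{ito}) gives $\langle B_{t_1}\cdot v_1B_{t_1}\rangle=\int\mu\langle2\alpha\cdot vB-|vB|^2\rangle dt$. Combining these,
\begin{equation}
\frac m2(F,MF)=\langle X\cdot v_1X\rangle+\int\mu\,\langle|\alpha-vB|^2\rangle\,dt.
\end{equation}
We have $\langle|X|^2\rangle=mT^2\|F\|^2$ because $\Gamma'=T^2$, and $\langle|X|^4\rangle=O(\|F\|^4)$ because $v$ is bounded. Also $v_1\ge e^{-2\sqrt m|h|}$, and $h$ has Gaussian tails. The inequality
\[
\langle|X|^2\rangle^2\le\langle X\cdot v_1X\rangle\,\langle|X|^4\rangle^{1/2}\langle\|v_1^{-1}\|^2\rangle^{1/2}
\]
then gives $(F,MF)\ge{\rm const}\,\|F\|^2$. In particular $K\ge0$, so Eq.~(\ref{lin}) has a unique solution, analytic in $k$, for ${\rm Re}\,k^2>0$.

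We can now solve Eq.~(\ref{lin}) at small $k$. Let $F(r)$ be the integral of $y$ over those $x$ with $t(x)>r$. Then $y=-F'/\rho$ below the breakpoint, $y_1=F(t_1)/(1-x_1)$, and $Ky=\int_0^tMF\,dr$. For $k\ne0$, Eq.~(\ref{lin}) makes $y$ continuous and zero at $x=0$. Differentiating it, we find
\begin{equation}
\begin{gathered}
-k^2(F'/\rho)'+MF=1,\\
F'(0)=0,\qquad \frac{F'(t_1)}{\rho_1}+\frac{F(t_1)}{1-x_1}=0.
\end{gathered}\label{bvp}
\end{equation}
At $k=0$ the solution is $F_0=M^{-1}1$, which is smooth by Eq.~(\ref{M}). It need not satisfy the boundary conditions. The mismatch at $t_1$ is
\[
D=\frac{F_0'(t_1)}{\rho_1}+\frac{F_0(t_1)}{1-x_1}=y(1)-y(x_1^-),
\]
the jump of $y$ at the breakpoint for $k=0$.

This jump has a simple meaning. A uniform $\epsilon$ lowers $\ln\beta^2$ by $\epsilon$, so at $k=0$ we have $T^2y=\partial t(x)/\partial\ln\beta^2$. Differentiating the identity $t(x_1^-)=t(1)$ with respect to $\ln\beta^2$ gives
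\begin{equation}
D=-\frac{1}{2T\rho_1}\frac{dx_1}{dT}. \label{D}
\end{equation}

For $k\ne0$ the jump is rounded by a boundary layer. Write
\begin{equation}
F=F_0+c_1e^{-(t_1-r)/w_1}+c_0e^{-r/w_0}+R, \label{layer}
\end{equation}
where $w_1$ and $w_0$ are the values of $k/\sqrt{2\omega\rho}$ at $t_1$ and at 0. Choose $c_0$ and $c_1$ so that the first three terms satisfy both boundary conditions exactly. This gives $c_0=O(k)$ and $c_1=-\rho_1w_1D+O(k^2)$.

These three terms satisfy the differential equation up to a uniform error $O(k^2)$. For $F_0$ this is immediate. Each layer has amplitude and width $O(k)$, so the variation of $\omega$ and $\rho$ across it and the action of $V$ on it are both $O(k^2)$. All this holds for complex $k$ with $|\arg k|\le\pi/8$. Multiply the equation for $R$ by $\bar R$ and integrate:
\[
k^2\Big[\int\frac{|R'|^2}{\rho}\,dr+\frac{|R(t_1)|^2}{1-x_1}\Big]+(R,MR)=O(k^2)\,\|R\|.
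\]
Taking the real part and using the lower bound on $M$, we get $\|R\|=O(k^2)$ and $\|R'\|=O(k)$. Since $|R(t_1)|^2\le{\rm const}\,\|R\|(\|R\|+\|R'\|)$, we conclude that
\begin{equation}
y_1(k)=y_1(0)-\frac{D}{1-x_1}\sqrt{\frac{\rho_1}{2\omega_1}}\;k+O(k^{3/2}). \label{cusp}
\end{equation}
By Cauchy's formula the remainder may be differentiated for real $k$, and its second derivative is $O(k^{-1/2})$.

It remains to return to real space. The function $G=(1-\hat\Delta)/p^2=\sum_j\Delta(j)(1-\cos jp)/p^2$ has $G(0)=a^2$. Termwise differentiation with $\Delta(j)=O(j^{-4})$ gives $G'=O(1)$ and $G''=O(1/p)$. Hence $k=Tap+O(p^2)$ for $p>0$, with bounded second derivative. Furthermore $\hat\epsilon(0)=2\ell$, $\hat\epsilon'(0)=\hat\epsilon(\pi)=0$, and $\hat\epsilon''$ is square integrable. So $\delta\hat Q''$ is integrable on $(0,\pi)$. Two integrations by parts and the Riemann-Lebesgue lemma give
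\[
\delta Q_z=\int_0^\pi\!\frac{dp}{\pi}\,\delta\hat Q\cos p(z-\tfrac12)=-\frac{\delta\hat Q'(0^+)+o(1)}{\pi z^2}.
\]
Inserting Eqs.~(\ref{Qhat}), (\ref{D}) and (\ref{cusp}) yields Eq.~(\ref{main}).

The same steps apply to $A_z$. Since $\Gamma''=0$ in the bulk, $\delta\hat A=T^2(\hat\epsilon/\hat\Delta)(MF)(t_1)$. The part $VF$ of $MF$ has no term linear in $k$, and therefore
\begin{equation}
A_z-T^2=2\beta^2\omega_1(1-x_1)\,(Q-Q_z)+o(z^{-2}). \label{Atail}
\end{equation}
The decay allowed by Eq.~(\ref{bound}) is thus attained. In a film with two such surfaces the contributions of all mirror images add. For large $L$ at fixed $z/L$, the factor $z^{-2}$ in Eq.~(\ref{main}) is then replaced by $(\pi/L)^2/\sin^2(\pi z/L)$, which gives the thickness dependence.

Close to $T_f$ everything is explicit. Let $\tau=1-T$. Expanding Eqs.~(\ref{gamma}) and (\ref{eos}) for small fields gives $t_1\simeq\tau$, $\omega\simeq1$ and $\rho\simeq6/(m+2)$, so that $x_1\simeq6\tau/(m+2)$ and
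\begin{equation}
C(T_f^-)=\frac1\pi\sqrt{\frac{3}{m+2}}.
\end{equation}
The tail is present for both Ising and Heisenberg spins. Its amplitude vanishes in the replica symmetric limit $m\to\infty$.

As a check, $M\simeq2$ in this regime, and Eq.~(\ref{bvp}) is solved by $2y_1=[1-x_1+\tilde k\coth(x_1/\tilde k)]^{-1}$ with $\tilde k=k\sqrt{\rho/2}$. This agrees with Eq.~(\ref{cusp}). One pole gives the ordinary correlation length $\xi=a/\sqrt{2\tau}$. The other poles accumulate at $k=0$, and their decay lengths add up to the power law for $z\gg a/\tau$. For $m=1$ they are the soft modes of Ref.~\cite{DKT}.

A completely free surface can be reached by asymptotic matching. This step is formal: we give no error estimates, and none of the results above depends on it. Write the tail of $A_z$ as $T^2\sigma a^2/z^2$ and put $\psi_z=\partial_xt_z$. One $x$ derivative of Eq.~(\ref{eos}) gives $T^2\Delta^{-1}\psi=\Gamma'\psi$. Differentiate again, multiply by $\psi$ and sum up to a depth at which $\Delta^{-1}\simeq1-a^2\partial_z^2$. The result is
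\[
\sum_{z'<z}\psi_{z'}^3\Gamma''_{z'}=-a^2T^2\psi^2\,\partial_z\partial_x\ln\psi.
\]
Far from the surface the boundary layer of Eq.~(\ref{layer}) gives
\[
\delta\ln\psi=-\sigma\int_0^\infty\frac{dp}{p}\,e^{-(x_1-x)/bp}\cos pz,
\]
with $b=Ta\sqrt{\rho_1/2\omega_1}$. For $z\ll b/(x_1-x)$ this equals $\sigma[\ln z-\pi(x_1-x)z/2b]$ plus a function of $x$. Matching the two expressions fixes
\begin{equation}
\sigma=-\frac{2b\rho_1^2}{\pi a^2T^2}\sum_z\psi_z^3\Gamma_z'', \label{sigma}
\end{equation}
where the sum runs over the surface region.

Near $T_f$ we have $\Gamma_z'\simeq1-2Q_z$, and Eq.~(\ref{eos}) becomes $a^2\partial_z^2q+2(\tau-Q_z)q=0$. In the surface region $q_z(x)=f(z)q(x)$ then follows a Landau profile \cite{Lubensky}, $1-f=\frac32\,{\rm sech}^2(z/2\xi+{\rm const})$ with $f(0)=0$. We insert $\psi=f/\rho_1$, $\Gamma''=-2\rho_1\tau(1-f)$ and $\int f^3(1-f)dz=2(3+\sqrt3)\xi/35$, and obtain
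\[
\sigma=\frac{24(1+\sqrt3)}{35\pi}\sqrt{\frac{\tau}{2(m+2)}}.
\]
This is small and positive, so the far field of a free surface is indeed weak.

Because $\psi\propto z^\sigma$, its value at the surface lies below the bulk value by a factor $\exp(-\int\sigma\,d\ln z)$. This factor enters Eq.~(\ref{sigma}) cubed, which gives $d\sigma/d\ln z=-3\sigma^2$. Any small positive $\sigma$ therefore tends to $1/(3\ln z)$, and Eq.~(\ref{Atail}) gives
\begin{equation}
Q-Q_z\simeq\frac{T^4a^2}{6\,\omega_1(1-x_1)\,z^2\ln z}. \label{log}
\end{equation}
At this level the limits $\eta\to0$ and $z\to\infty$ differ only by a logarithm, and the ultimate amplitude does not depend on the surface at all.

We now return to the experiment \cite{Morenzoni}. The theory reproduces a reduced order parameter near the surface together with a common onset temperature, but not the size of the observed effect. Take $a\approx1$~nm, roughly the impurity spacing. Equation~(\ref{slab}) then gives $T_\Lambda>0.94\,T_f$ for the top 10~nm. At $T=T_f/3$, Eq.~(\ref{bound}) requires a mean order parameter above 0.64 in this slab, that is, a root mean square $a_s$ above $0.8\,a_0$. The tail at 10~nm is of order $(a/z)^2$, about one per cent. Missing neighbors alone therefore produce only a small effect on this scale. This agrees with the absence of any reduction at the {\it Au}Fe/Au interface, where neighbors are missing too.

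The 10~nm film allows a sharper test, which needs no assumption about $a$ or about how the interface alters the RKKY strength. Its relaxation rate at low temperature was below one tenth of that of a 50~nm film. If this is read as a reduction of $a_s$, then $Q$ is of order 0.01 or less. The freezing temperature at this thickness was taken, from earlier measurements, to be reduced by at most 30\%. But with $T_\Lambda\ge0.7\,T_f$, Eq.~(\ref{bound}) requires a mean order parameter above 0.5 at $T\le T_f/3$. No matrix $\Delta$ in our class reconciles the two readings. If the static moment is really that small, then either this film freezes at a much lower temperature than assumed, or it is not described by classical moments of fixed length in mean field theory.

In conclusion, we have determined how the order parameter of a mean field spin glass recovers below a surface. The recovery follows an inverse square law rather than an exponential. To first order in the surface perturbation its amplitude is known at all $T<T_f$ and is proportional to the temperature derivative of the Parisi breakpoint. For a surface of any strength, the order parameter of a slab is bounded below in terms of that slab's own freezing temperature.

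The free surface law, Eq.~(\ref{log}), remains to be proved. We have also not identified the mechanism of the large effect seen with muons, for which a loss of moment, quantum fluctuations and fluctuations beyond mean field theory remain possible. Measuring the susceptibility cusp and the static muon width on the same 10~nm film would test Eq.~(\ref{bound}) directly.

\end{document}
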